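\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\Mp}{\mathbb{M}_+}
\newcommand{\Mc}{\overline{\mathbb{M}}_+}
\newcommand{\CZ}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}

\title[Anisotropic Riesz energies in every dimension]{Minimisers for anisotropic Riesz energies\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
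We study nonlocal energies in $\R^d$ with a quadratic confinement and an anisotropic Riesz repulsion of homogeneity $-s$. For $s>d-4$ we give a necessary and sufficient condition on the kernel for a Barenblatt profile on an ellipsoid to be a minimiser. We deduce that the minimiser has this form for the kernel $\|x\|^{-s}$ of \emph{every} norm if and only if $s>d-3$, and for every complex norm in the whole range $s>d-4$. For weak anisotropies we describe the minimiser for all $s\in(0,d)$. In particular, for $s<d-4$ it is a positive density on a closed convex hypersurface. No upper bound on the dimension is needed.
\end{abstract}

\maketitle

\section{Introduction}

A large system of particles that are held in a harmonic trap, and that repel each other with a strength depending on the direction, is described in the mean-field limit by the energy
\begin{equation}\label{energy}
I(\mu):=\int_{\R^d}(W\ast\mu)\,d\mu+\int_{\R^d}|x|^2\,d\mu(x).
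\end{equation}
Here $d\ge2$ and $\mu$ belongs to the set $\mathcal P(\R^d)$ of probability measures. We consider the Riesz-type kernels
\begin{equation}\label{kernel}
W(x):=\frac1{|x|^s}\Psi\Big(\frac x{|x|}\Big),\qquad W(0):=+\infty,\qquad s\in(0,d).
\end{equation}
Throughout the paper $0<s<d$, and the profile $\Psi$ is even, continuous and strictly positive on $\Sd$. We write $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,dx$. The transform $\widehat W$, and all inequalities involving it, are understood in the sense of distributions.

The isotropic case $\Psi\equiv1$ is completely understood. For $s>d-4$ the minimiser is a dilate of the Barenblatt probability density
\begin{equation}\label{baren}
\mu_{\Id}(x):=\frac{\gamma_s}{\pi^{d/2}\Gamma(\beta+1)}(1-|x|^2)_+^{\beta},\qquad \beta:=\frac{s+2-d}2,\quad\gamma_s:=\Gamma\big(\tfrac s2+2\big),
\end{equation}
which is taken to be zero outside the unit ball; see \cite{CaVa,CS1}. For $s\le d-4$ it is a dilate of the uniform probability measure $\sigma$ on $\Sd$; see \cite{FM}.

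Let $\Mp$ be the set of symmetric positive definite $d\times d$ matrices, and let $\Mc$ be its closure. For $M\in\Mc$ we denote by $\mu_M$ the push-forward of $\mu_\Id$ under $x\mapsto M^{1/2}x$. If $M\in\Mp$, this is the Barenblatt profile on the fully-dimensional ellipsoid $E_M:=\{M^{-1}x\cdot x\le1\}$. Frank, Mateu, Mora, Rondi, Scardia and Verdera \cite[Theorem~1.1]{FMMRSV} proved that the minimiser of $I$ is $\mu_M$ for some $M\in\Mp$, provided that $\widehat W$ is continuous and strictly positive on $\Sd$ and that
$$
s\in[d-3,d)\cap(0,5].
$$
This range is empty for $d\ge9$.

In the present paper we work in arbitrary dimension. Our first result says exactly when the conclusion of that theorem holds, for all the exponents for which \eqref{baren} makes sense. For $M\in\Mp$ let
$$
g_M(x):=\frac{e^{-M^{-1}x\cdot x}}{\pi^{d/2}\sqrt{\det M}},\qquad J(M):=4\gamma_s\int_{\R^d}Wg_M\,dx+\tr M .
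$$
Recall that a smooth function $\phi$ on $(0,\infty)$ is \emph{completely monotone} if $(-1)^j\phi^{(j)}\ge0$ for all $j\ge0$. The relevant property of the kernel is the following:
\begin{equation}\label{CM}
\lambda\mapsto\lambda^{-2}\,\widehat{Wg_M}(\sqrt\lambda\,\xi)\quad\text{is completely monotone for every }\xi\in\R^d.
\end{equation}

\begin{theorem}\label{th:crit}
Let $s>d-4$ and let $W$ be as in \eqref{kernel}.
\begin{enumerate}[\rm(i)]
\item Given $M\in\Mp$, the measure $\mu_M$ minimises $I$ over $\mathcal P(\R^d)$ if and only if $M$ is a critical point of $J$ and \eqref{CM} holds. In that case $\widehat W\ge0$.
\item If $s\ge d-3$ and $\widehat W\ge c|\xi|^{s-d}$ for some $c>0$, then $J$ has exactly one critical point $M\in\Mp$, and $I$ has exactly one minimiser. The minimiser is $\mu_M$ if and only if \eqref{CM} holds for this $M$.
\item If \eqref{CM} holds for every $M\in\Mp$, then $\mu_M$ minimises $I$ for some $M\in\Mc$.
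\end{enumerate}
\end{theorem}

For $s\le5$ condition \eqref{CM} follows from $\widehat W\geq0$ (Remark~\ref{rem:five}), so Theorem~\ref{th:crit} contains the theorem of \cite{FMMRSV}. The condition can also be verified for large $s$. Our main application concerns all kernels with convex level sets, for which no hypothesis on $\widehat W$, no smoothness and no smallness are required.

\begin{theorem}\label{th:norm}
Let $W(x)=\|x\|^{-s}$, where $\|\cdot\|$ is a norm on $\R^d$.
\begin{enumerate}[\rm(i)]
\item If $s>d-3$, then $I$ has a unique minimiser, and it equals $\mu_M$ for some $M\in\Mp$. The same is true for all $s>d-4$ if $d$ is even and $\|\cdot\|$ is a complex norm on $\C^{d/2}=\R^d$.
\item If $s=d-3$, then $I$ has a unique minimiser, and it equals $\mu_M$ for some $M\in\Mc$. There are norms for which $M$ is singular.
\item If $d-4<s<d-3$, there are norms for which no $\mu_M$, $M\in\Mc$, is a minimiser.
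\end{enumerate}
\end{theorem}

For $s\le d-4$ the profile \eqref{baren} is not integrable, and the minimiser is of a different nature. Our last result covers the entire range $0<s<d$ when the anisotropy is weak.

\begin{theorem}\label{th:weak}
For every $d\ge2$ and $s\in(0,d)$ there exist $N\in\mathbb N$ and $\ep>0$ such that, if $\|\Psi-1\|_{C^N(\Sd)}<\ep$, then $I$ has a unique minimiser $\mu_0$, which is as follows.
\begin{enumerate}[\rm(i)]
\item If $s>d-4$, then $\mu_0=\mu_M$ for some $M\in\Mp$.
\item If $s=d-4$, then $\mu_0$ is the push-forward of $\sigma$ under an invertible linear map.
\item If $s<d-4$, then the support of $\mu_0$ is a closed convex $C^2$ hypersurface with positive curvature, on which $\mu_0$ has a strictly positive H\"older continuous density with respect to $\mathcal H^{d-1}$. The hypersurface and the density are $C^\infty$ if $\Psi$ is.
\end{enumerate}
\end{theorem}

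The hypersurface in (iii) need not be an ellipsoid (Remark~\ref{rem:notell}). We do not describe the minimiser for strong anisotropies when $s\le d-4$, nor for kernels that violate \eqref{CM}.

The theorem of \cite{FMMRSV} was preceded by the work of Carrillo and Shu in dimension two \cite{CS2d} and, under symmetry assumptions, in dimension three \cite{CS3d}, and by the three-dimensional Coulomb case \cite{MMRSV3d}. In arbitrary dimension, ellipsoidal minimisers were found at the Coulomb exponent $s=d-2$ for a one-parameter family of kernels \cite{CMMRSV} and for small perturbations of the isotropic kernel \cite{MMRSVst}. Mora, Rondi, Scardia and Tolotti \cite{MRST} showed that $W\ast\mu_M$ is quadratic inside $E_M$ in all dimensions. They pointed to the lack of a formula outside $E_M$ as the obstacle for large $s$. The restriction $s\le5$ is inherited by the recent study of the associated gradient flow in \cite{CGPS}.

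The proofs consist in verifying the Euler--Lagrange conditions for $P_\mu:=W\ast\mu+\frac12|x|^2$, namely
\begin{align}
P_\mu&=C\quad\mu\text{-a.e.},\label{EL1}\\
P_\mu&\ge C\quad\text{in }\R^d,\label{EL2}
\end{align}
for some constant $C$. For Theorem~\ref{th:crit} we use that a Gaussian is a superposition of concentric Barenblatt profiles. Together with an analytic continuation, this shows that the function in \eqref{CM} is the Laplace transform of the deficit in \eqref{EL2} along a ray, suitably parametrised. For Theorem~\ref{th:norm} we write the kernel as a superposition of Gaussians carried by subspaces. For real norms the geometric fact behind this is the recent solution of the generalised Busemann--Petty problem by Lin, Liu and Xiong \cite{LLX}; we also prove the complex counterpart that we need. For Theorem~\ref{th:weak}(iii) there is no explicit candidate. We construct the hypersurface and the density together, after rewriting \eqref{EL1} so that the Implicit Function Theorem applies without loss of derivatives.

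Section~\ref{sec:prel} contains the tools. Theorems~\ref{th:crit} and~\ref{th:norm} are proved in Section~\ref{sec:main}, and Theorem~\ref{th:weak} in Section~\ref{sec:weak}.

\section{Preliminaries}\label{sec:prel}

Unless otherwise specified, $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Existence and uniqueness of a minimiser}
The following is a variant of \cite[Proposition~2.1]{FMMRSV} in which $\widehat W$ need not be continuous.

\begin{prop}\label{prop:EL}
The energy $I$ is narrowly lower semicontinuous and has a minimiser. Every minimiser $\mu$ has compact support and satisfies \eqref{EL1}, and it satisfies \eqref{EL2} if $P_\mu$ is continuous. If $\widehat W\ge0$, then
\begin{equation}\label{convex}
I(\nu)-I(\mu)\ge2\int P_\mu\,d(\nu-\mu)\qquad\text{whenever }I(\mu),I(\nu)<\infty.
\end{equation}
In that case \eqref{EL1}--\eqref{EL2} imply minimality. If in addition $\widehat W\ge w\ge 0$ for some nonzero $w\in L^1_{\rm loc}(\R^d)$, the minimiser is unique.
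\end{prop}

\begin{proof}
The integrands are non-negative and lower semicontinuous, and the confinement makes minimising sequences tight. This gives the first sentence. If $\mu$ is a minimiser and $I(\nu)<\infty$, differentiating along the segment from $\mu$ to $\nu$ gives $\int P_\mu\,d\nu\ge\int P_\mu\,d\mu=:C$. Choosing for $\nu$ normalised restrictions of $\mu$, we obtain \eqref{EL1}, and hence $|x|^2\le2C$ on the support. Choosing uniform measures on small balls, we obtain \eqref{EL2} when $P_\mu$ is continuous.

Let now $\widehat W\ge0$, so that $\widehat W$ is a measure, and let $\tau=\nu-\mu$. The difference between the two sides of \eqref{convex} is
$$
\int(W\ast\tau)\,d\tau=(2\pi)^{-d}\int|\widehat\tau|^2\,d\widehat W\ge0 .
$$
Indeed, this identity holds with $W\ast g_{\ep\Id}$ in place of $W$. Since $W\ast g_{\ep\Id}\le CW$, we may let $\ep\to0$, by dominated convergence on the left and monotone convergence on the right. If $\mu$ and $\nu$ are both minimisers, the integral must vanish. Then the analytic function $\widehat\tau$ vanishes a.e.\ on $\{w>0\}$, and so $\tau=0$.
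\end{proof}

\begin{remark}\label{rem:cont}
Let $\mu_j\to\mu$ narrowly, with supports in a fixed ball and with $\mu_j(B_r(x))\le Cr^{d-1}$ for all $x$ and $r$. Let $V_j\to V$ locally uniformly in $\R^d\setminus\{0\}$, where the $V_j$ are continuous and $|V_j(x)|\le C|x|^{-t}$ near $0$ for some $t<d-1$. Then the functions $V_j\ast\mu_j$ are continuous and converge locally uniformly to $V\ast\mu$. This is because the region $|x-y|<r$ contributes $O(r^{d-1-t})$, uniformly in $j$ and $x$.
\end{remark}

\subsection{The Fourier transform of the kernel}
Let $\Psi=\sum_\ell\psi_\ell$ be the expansion in spherical harmonics. Then $\widehat W(\xi)=|\xi|^{s-d}\sum_\ell b_\ell\psi_\ell(\xi/|\xi|)$, where
$$
b_\ell=(-i)^\ell2^{d-s}\pi^{d/2}\frac{\Gamma(\frac{\ell+d-s}2)}{\Gamma(\frac{\ell+s}2)}=O\big((1+\ell)^{\frac d2-s}\big);
$$
see \cite[Chapters~III and~V]{Stein}. We record three facts. The first two follow from this formula, and the third from homogeneity.
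\begin{enumerate}[(F1)]
\item If $N$ is large and $\|\Psi-1\|_{C^N}$ is small, then $\widehat W\ge c|\xi|^{s-d}$. The thresholds are locally uniform in $s\in(0,d)$.
\item If $\Psi$ is Lipschitz and $s\ge\frac d2-1$, the series converges in $L^2(\Sd)$, so $\widehat W\in L^1_{\rm loc}(\R^d)$.
\item If $\widehat W\ge0$, then $d\widehat W(r\omega)=r^{s-1}dr\,d\eta(\omega)$ for a finite even measure $\eta\geq 0$ on $\Sd$.
\end{enumerate}

\subsection{Completely monotone functions}
By Bernstein's theorem, a function is completely monotone if and only if it is the Laplace transform of a non-negative measure on $[0,\infty)$. The class is closed under products, pointwise limits and convergent superpositions with non-negative weights; see \cite[Chapter~1]{SSV}.

The next lemma combines the decomposition into one-dimensional kernels used in \cite{CS2d} with a multiplicative property familiar from the theory of intersection bodies \cite{Mil}.

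\begin{lemma}\label{lem:root}
Let $W$ be as in \eqref{kernel}, and assume that $W^{1/j}$ has non-negative Fourier transform for some integer $j>s$. Then $\lambda\mapsto\widehat{Wg_M}(\sqrt\lambda\,\xi)$ is completely monotone for all $M\in\Mp$ and $\xi\in\R^d$. In particular, \eqref{CM} holds.
\end{lemma}

\begin{proof}
Let $t=s/j\in(0,1)$. By (F3) and Fourier inversion in one variable, for a.e.\ $x$,
$$
W^{1/j}(x)=c\int_{\Sd}|x\cdot\omega|^{-t}\,d\eta(\omega)=c'\int_{\Sd}\int_0^\infty e^{-r(x\cdot\omega)^2}r^{\frac t2-1}\,dr\,d\eta(\omega).
$$
Taking the $j$-th power, we see that $W$ is a non-negative superposition of functions $e^{-Bx\cdot x}$ with $B\in\Mc$. Hence the integrable function $Wg_M$ is a non-negative superposition of centred Gaussians. The Fourier transform of each of them at $\sqrt\lambda\,\xi$ has the form $ae^{-b\lambda}$ with $a,b\ge0$.
\end{proof}

\subsection{Kernels given by a norm}\label{sec:norms}
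Let $\K$ be $\R$ or $\C$, and let $\kappa:=\dim_\R\K$. Let $\|\cdot\|$ be a norm over $\K$ on $\K^{d/\kappa}=\R^d$, with unit ball $K$. For small $\delta>0$, let $f$ be the convolution of $\chi_K$ with a smooth, radial, log-concave mollifier supported in $B_\delta(0)$. Then $f$ is invariant under scalars of modulus one, and
\begin{equation}\label{sandwich}
\chi_{(1-C\delta)K}\le f\le\chi_{(1+C\delta)K}.
\end{equation}
By Pr\'ekopa's theorem, $f$ and all its marginals are log-concave. Since they are even, they are maximal at the origin.

By \eqref{sandwich}, the kernels $W_\delta(x):=s\int_0^\infty f(tx)t^{s-1}dt$ converge to $\|x\|^{-s}$ uniformly on $\Sd$. For $\omega\in\Sd$ let $A_\omega$ be the marginal of $f$ on $\K\omega\cong\R^\kappa$, and set $p:=d-s-\kappa$. Since $\widehat{A_\omega}$ is radial,
$$
\widehat{W_\delta}(\omega)=s\int_0^\infty\widehat f(r\omega)r^{d-s-1}dr=c\int_{\R^\kappa}\widehat{A_\omega}(\zeta)|\zeta|^p\,d\zeta .
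$$
The usual formulas for powers of the Laplacian show that, up to a positive factor depending only on $d,s,\kappa$, the number $\widehat{W_\delta}(\omega)$ equals
\begin{equation}\label{sections}
\begin{cases}
\int A_\omega(z)|z|^{-\kappa-p}dz&\text{if }-\kappa<p<0,\\
A_\omega(0)&\text{if }p=0,\\
\int(A_\omega(0)-A_\omega(z))|z|^{-\kappa-p}dz&\text{if }0<p<2,\\
-A_\omega''(0)&\text{if }p=2,\ \kappa=1,\\
\int\big(A_\omega(z)-A_\omega(0)-\frac12A''_\omega(0)z^2\big)|z|^{-1-p}dz&\text{if }2<p<3,\ \kappa=1.
\end{cases}
\end{equation}
These formulas, and the positivity they imply, go back to \cite{GKS} for real norms and to \cite{KKZ} for complex ones.

\begin{lemma}\label{lem:pos}
If $W=\|x\|^{-s}$ and $s>d-\kappa-2$, then $\widehat W\ge c|\xi|^{s-d}$.
\end{lemma}

\begin{proof}
Here $p<2$. The function $A_\omega\ge0$ has integral $|K|$, is supported in a fixed ball and is maximal at $0$. Hence each of the first three expressions in \eqref{sections} has a positive lower bound independent of $\omega$ and $\delta$. Let $\delta\to0$.
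\end{proof}

For $\K=\R$ the next lemma is, through Zhang's reformulation \cite{Zhang}, the theorem of Lin, Liu and Xiong \cite{LLX} on three-dimensional sections, and we claim no novelty for that case. We give a proof because we also need $\K=\C$. It uses the closed differential form of Gelfand, Graev and Shapiro \cite{GGS}.

\begin{lemma}\label{lem:planes}
Let $k:=\kappa+2<d$, and let $\mathcal G$ be the set of $\K$-linear subspaces of real dimension $k$. There is a finite measure $\nu\ge0$ on $\mathcal G$ such that, for all Borel functions $\phi\ge0$,
\begin{equation}\label{planes}
\int_{\R^d}\phi(x)\|x\|^{k-d}\,dx=\int_{\mathcal G}\int_F\phi\,d\mathcal H^k\,d\nu(F).
\end{equation}
\end{lemma}

\begin{proof}
For $F\in\mathcal G$ consider the symmetric bilinear form
$$
H_F(v,w):=-\int_F\partial_v\partial_wf\,d\mathcal H^k .
$$
It vanishes if $v\in F$. On $F^\perp$ it is minus the Hessian at $0$ of a marginal of $f$, so it is positive semi-definite. If $\K=\C$, it is invariant under multiplication by $i$. Let $m:=(d-k)/\kappa$, and let $D(F)\ge0$ be the product of the $m$ eigenvalues of $H_F$ on the $\K$-vector space $F^\perp$. We claim that for every $\theta\in\Sd$
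\begin{equation}\label{detformula}
\int_{\{F\in\mathcal G:\,\theta\in F\}}D(F)\,dF=\Big(2\pi\int_{\K\theta}f\,d\mathcal H^\kappa\Big)^m,
\end{equation}
where $dF$ denotes the invariant probability measure on the domain of integration.

Let $V:=(\K\theta)^\perp$ and let $\varphi$ be the marginal of $f$ on $V$. The subspaces in \eqref{detformula} are $F=\K\theta\oplus\Pi$, where $\Pi\subset V$ is a real two-plane if $\K=\R$ and a complex line if $\K=\C$. On $V$ we have $H_F=-\int_\Pi D^2\varphi$.

We define a two-form on the manifold of all oriented real two-planes of $V$. Let $(e_1,e_2)$ be a positive orthonormal basis of $\Pi$, and let $H:=-\int_\Pi D^2\varphi$. For tangent vectors $A,B\in\operatorname{Hom}(\Pi,V\cap\Pi^\perp)$ set
$$
\Omega_\varphi(A,B):=H(Ae_1,Be_2)-H(Ae_2,Be_1).
$$
This does not depend on the choice of the basis. The pull-back of $\Omega_\varphi$ to the manifold of orthonormal pairs $(u,v)$ is the restriction of the form
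$$
-\sum_{i,j}\Big(\int_{\R^2}\partial_{ij}\varphi(t_1u+t_2v)\,dt\Big)du_i\wedge dv_j,
$$
which is defined on all linearly independent pairs. The differential of the latter is
$$
-\sum_{i,j,l}\int_{\R^2}\partial_{ijl}\varphi(t_1u+t_2v)\,(t_1du_l+t_2dv_l)\wedge du_i\wedge dv_j\;dt ,
$$
and this vanishes by the symmetry of third derivatives. Thus $\Omega_\varphi$ is closed.

Let $\mathcal M$ be the manifold of oriented two-planes of $V$ if $\K=\R$, and its submanifold of complex lines if $\K=\C$. It is compact and has dimension $2m$. In the complex case its tangent vectors satisfy $Ae_2=iAe_1$. Let $\Omega_0$ be the form obtained by replacing $H$ with the scalar product. Diagonalising $H_F$ in a $\K$-orthonormal basis of $F^\perp$, we see that $\Omega_0^m$ is an invariant volume form on $\mathcal M$ and that $\Omega_\varphi^m=D(F)\,\Omega_0^m$ there.

The group $SO(V)$, respectively $U(V)$, is connected and acts on $\mathcal M$. For $R$ in this group, $\Omega_{\varphi\circ R}=R^*\Omega_\varphi$ is therefore cohomologous to $\Omega_\varphi$ on $\mathcal M$. Averaging over $R$, we may replace $\varphi$ by its radial average without changing the cohomology class or the value $\varphi(0)$. For a radial function $\varphi(y)=\varphi_0(|y|^2)$ we have, on $V\cap\Pi^\perp$,
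$$
H=-2\int_\Pi\varphi_0'(|y|^2)\,d\mathcal H^2(y)\;\Id=2\pi\varphi(0)\,\Id .
$$
Hence $\Omega_\varphi$ is cohomologous to $2\pi\varphi(0)\Omega_0$. By Stokes' theorem $\int_{\mathcal M}\Omega_\varphi^m=(2\pi\varphi(0))^m\int_{\mathcal M}\Omega_0^m$, which is \eqref{detformula}.

The set of pairs $(\theta,F)$ with $\theta\in F$ carries a unique invariant probability measure. So \eqref{detformula} gives, for $\psi\in C(\Sd)$,
$$
\int_{\mathcal G}\Big(\int_{F\cap\Sd}\psi\,d\mathcal H^{k-1}\Big)D(F)\,dF=c\int_{\Sd}\psi(\theta)\Big(\int_{\K\theta}f\,d\mathcal H^\kappa\Big)^md\sigma(\theta).
$$
By \eqref{sandwich}, the last power converges uniformly to $c\|\theta\|^{k-d}$ as $\delta\to0$. Taking $\psi=1$, we see that the non-negative measures $D(F)\,dF$ have bounded mass. A multiple of any weak limit point satisfies \eqref{planes}, by polar coordinates.
\end{proof}

\subsection{Integral operators on the sphere}\label{sec:sphere}
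This subsection is needed only for Theorem~\ref{th:weak}(iii). Set $n:=d-1$. For $t>0$ let $\CZ^t$ be the H\"older--Zygmund space on $\Sd$, with a rotation-invariant norm, and let $\CZ^t_0$ be the subspace of functions with zero mean. The spaces $\CZ^t$ are algebras. They satisfy the real interpolation identities
$$
(C^0,C^j)_{t/j,\infty}=\CZ^t\quad(0<t<j),\qquad(\CZ^t,\CZ^{t+1})_{\alpha,\infty}=\CZ^{t+\alpha}\quad(0<\alpha<1),
$$
and a pseudodifferential operator of order $r$ maps $\CZ^t$ to $\CZ^{t-r}$; see \cite{Triebel} and \cite[Chapter~13]{Taylor}.

For $0<t<n$ let
$$
S_t\phi(\theta):=\int_{\Sd}|\theta-\theta'|^{-t}\phi(\theta')\,d\sigma(\theta').
$$
This is an elliptic pseudodifferential operator of order $t-n$. On spherical harmonics of degree $\ell$ it has the positive eigenvalue $c\,\Gamma(\ell+\frac t2)/\Gamma(\ell+n-\frac t2)$; see \cite{Beckner}. Hence $S_t:\CZ^r\to\CZ^{r+n-t}$ is an isomorphism for every $r>0$.

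We also need the analogous operators on deformed spheres; related estimates appear in \cite{CFW}. Fix $a>2$ and $\alpha\in(0,1)$. Let $\mathcal K$ be positively homogeneous of degree $a-n$ on $\R^L\setminus\{0\}$, and let $Y:\Sd\to\R^L$ be an embedding of class $\CZ^{a+\alpha}$. Set
$$
T[\mathcal K,Y,\rho](\theta):=\int_{\Sd}\mathcal K\big(Y(\theta)-Y(\theta')\big)\rho(\theta')\,d\sigma(\theta').
$$
Norms of $\mathcal K$ are taken on the unit sphere of $\R^L$.

\begin{lemma}\label{lem:T}
There is an integer $N_0=N_0(a)$ such that
\begin{equation}\label{Test}
\|T[\mathcal K,Y,\rho]\|_{\CZ^{a+\alpha}}\le C\|\mathcal K\|_{C^{N_0}}\|\rho\|_{\CZ^\alpha},
\end{equation}
where $C$ depends on $Y$ only through bounds on $\|Y\|_{\CZ^{a+\alpha}}$ and on the Lipschitz constant of $Y^{-1}$. Moreover, for every $j\geq1$, $T$ is a $C^j$ map of $(\mathcal K,Y,\rho)\in C^{N_0+j+1}\times\CZ^{a+\alpha}\times\CZ^\alpha$ into $\CZ^{a+\alpha}$, on the open set where $Y$ is an embedding.
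\end{lemma}

\begin{proof}
We start with an observation. For fixed $\theta$, the $j$-th derivative of $T[\mathcal K,Y,\rho](\theta)$ with respect to $Y$ in Lipschitz directions $V_1,\dots,V_j$ is
\begin{equation}\label{Tder}
T[\mathcal K_j,(Y,V_1,\dots,V_j),\rho](\theta),\qquad\mathcal K_j(y,v):=D^j\mathcal K(y)[v_1,\dots,v_j]\,\chi(|v|/|y|).
\end{equation}
Here $\chi$ is a smooth cut-off equal to $1$ on a sufficiently long interval $[0,C]$. The kernel $\mathcal K_j$ has the same homogeneity as $\mathcal K$.

Let $b\in(0,1]$ be such that $a-b$ is an integer, and consider first kernels of degree $b-n$. Put $l=1$ if $b<1$, and $l=2$ if $b=1$. Then $Y\in C^{l+1}$, because $a>2$, and $a\ge3$ when $b=1$. For $0<t\le1$ we split the integral by a smooth cut-off at $|\theta-\theta'|\approx t$. The near part is bounded by $Ct^b\|\rho\|_\infty$, and the far part has $C^l$ norm at most $Ct^{b-l}\|\rho\|_\infty$. Hence $\rho\mapsto T$ is bounded from $C^0$ to $\CZ^b$. This step uses only that $Y\in C^l$.

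Let $Z$ be a vector field generating a one-parameter group of rotations. We have $T[\mathcal K,Y,\rho]\circ R=T[\mathcal K,Y\circ R,\rho\circ R]$ for every rotation $R$. Thus, for $\rho\in C^1$,
$$
Z\,T[\mathcal K,Y,\rho]=T[\mathcal K,Y,Z\rho]+T[\mathcal K_1,(Y,ZY),\rho].
$$
Since $(Y,ZY)\in C^l$, the map $\rho\mapsto T$ is bounded from $C^1$ to $\CZ^{b+1}$. By interpolation it is bounded from $\CZ^\alpha$ to $\CZ^{b+\alpha}$.

For kernels of degree larger than $1-n$ we have
$$
\nabla T[\mathcal K,Y,\rho]=\sum_iT[\partial_i\mathcal K,Y,\rho]\,\nabla Y_i,\qquad\nabla Y_i\in\CZ^{a-1+\alpha}.
$$
Applying this $a-b$ times, together with the algebra property, gives \eqref{Test}.

Finally, \eqref{Test} applied to \eqref{Tder} bounds the derivatives in $Y$ of order at most $j+1$ in $\CZ^{a+\alpha}$, locally uniformly in $Y$. Taylor's formula and the linearity in $\mathcal K$ and in $\rho$ give the last assertion.
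\end{proof}

\subsection{The Laplace representation of $W\ast\mu_M$}
Since $\widehat{g_M}(\xi)=e^{-M\xi\cdot\xi/4}$, the gradient of $g_M$ with respect to $M$ is $\frac14D^2g_M$. Therefore
\begin{equation}\label{gradJ}
\nabla J(M)=\gamma_sD^2(W\ast g_M)(0)+\Id .
\end{equation}
The following proposition is the key to Theorem~\ref{th:crit}. It requires nothing of $\widehat W$.

\begin{prop}\label{prop:laplace}
Let $s>d-4$ and $M\in\Mp$. Then
\begin{equation}\label{Pformula}
P_{\mu_M}(x)=\gamma_s\int_{\R^d}Wg_M\,dy+\frac12\nabla J(M)x\cdot x+u_M(x),
\end{equation}
where $u_M$ is continuous and vanishes on $E_M$. Moreover, $u_M\ge0$ in $\R^d$ if and only if \eqref{CM} holds.
\end{prop}

\begin{proof}
By \eqref{gradJ}, the function $u_M$ defined by \eqref{Pformula} is $W\ast\mu_M$ minus the second-order Taylor polynomial at $0$ of the even function $\gamma_sW\ast g_M$. Replacing $W$ with $W\circ M^{1/2}$, we may thus assume that $M=\Id$. We write $g=g_\Id$ and $U=W\ast\mu_\Id$.

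The function $U$ is continuous and bounded. For $\beta\ge0$ this holds because the density is bounded. For $\beta<0$ we have $s<d-2$, and Remark~\ref{rem:cont} applies, since $\mu_\Id$ is radial and bounded near the origin.

\smallskip\noindent\emph{Step 1: the potential inside the ball.} We show that $U=c_0-Q$ in the unit ball, with $c_0>0$ and $Q$ a quadratic form. This is known from \cite{FMMRSV,MRST}; here is a direct proof for continuous $\Psi$. Let $q:=d-1-s\in(-1,3)$ and $b:=\frac{q+1}2$, so that $b+\beta=1$. For $|t|<1$ the substitution $\tau=\frac{t+z}{1+tz}$ gives
$$
\Lambda(t):=\int_{-1}^1|\tau-t|^q(1-\tau^2)^\beta d\tau=(1-t^2)^{b+1}\int_{-1}^1\frac{|z|^q(1-z^2)^\beta}{(1+tz)^3}\,dz .
$$
The even part of $(1+tz)^{-3}$ is $\sum_j(j+1)(2j+1)(tz)^{2j}$. Evaluating the Beta integrals, we obtain
$$
\Lambda(t)=\Lambda(0)(1-t^2)^{b+1}\sum_{j\ge0}(2j+1)\frac{\Gamma(b+j)}{\Gamma(b)\,j!}t^{2j}=\Lambda(0)(1+qt^2).
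$$
Now let $|x|<1$. Along the line $x+r\theta$ we have $1-|x+r\theta|^2=\ell^2-(r+t)^2$, where $t=x\cdot\theta$ and $\ell^2=1-|x|^2+t^2$. Polar coordinates centred at $x$ give
$$
U(x)=c\int_{\Sd}\Psi(\theta)\,\ell^2\Lambda(t/\ell)\,d\sigma(\theta)=c'\int_{\Sd}\Psi(\theta)\big(1-|x|^2+(d-s)(x\cdot\theta)^2\big)\,d\sigma(\theta).
$$

\smallskip\noindent\emph{Step 2: superposition of balls.} Fix $e\in\Sd$ and define
$$
v(R):=\begin{cases}R\,U(e/\sqrt R)-c_0R+Q(e)&\text{if }R>0,\\-c_0R+Q(e)&\text{if }R\le0.\end{cases}
$$
This function is continuous, and it vanishes for $R\ge1$ by Step~1. By scaling, $R\,U(e/\sqrt R)$ is the potential at $e$ of the density \eqref{baren} with $1-|x|^2$ replaced by $R-|x|^2$. Moreover,
$$
\int_0^\infty e^{-\lambda R}(R-|x|^2)_+^\beta\,dR=\Gamma(\beta+1)\lambda^{-\beta-1}e^{-\lambda|x|^2}\qquad(\lambda>0).
$$
We convolve with $W$, and use Tonelli's theorem and the identity $\beta+1+\frac{d-s}2=2$. This yields
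\begin{equation}\label{lap1}
\int_0^1e^{-\lambda R}v(R)\,dR+\frac{c_0}{\lambda^2}-\frac{Q(e)}\lambda=\frac{\gamma_s}{\lambda^2}(W\ast g)(\sqrt\lambda\,e).
\end{equation}
Multiplying by $\lambda^2$ and expanding at $\lambda=0$, we see that $c_0-Q$ is the second-order Taylor polynomial of $\gamma_sW\ast g$. Hence $u_\Id=U-c_0+Q$ vanishes on the unit ball, and $v(R)=R\,u_\Id(e/\sqrt R)$ for $R>0$.

\smallskip\noindent\emph{Step 3: analytic continuation.} The function
$$
G(\lambda):=\int_{\R^d}W(y)g(y)\cos(2\sqrt\lambda\,e\cdot y)\,dy
$$
is entire. Since $W$ is even, for $\lambda>0$ we have
$$
G(\lambda)=\widehat{Wg}(2\sqrt\lambda\,e),\qquad(W\ast g)(\sqrt\lambda\,e)=e^{-\lambda}G(-\lambda).
$$
Both sides of \eqref{lap1} therefore extend analytically to $\C\setminus\{0\}$, and we may evaluate them at $-\lambda$, with $\lambda>0$. Since $c_0\lambda^{-2}+Q(e)\lambda^{-1}=\int_{-\infty}^0e^{\lambda R}v(R)\,dR$, we arrive at
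\begin{equation}\label{lap2}
\int_0^\infty e^{-\lambda r}\,v(1-r)\,dr=\gamma_s\,\lambda^{-2}\,\widehat{Wg}(2\sqrt\lambda\,e)\qquad(\lambda>0).
\end{equation}
By Bernstein's theorem and the injectivity of the Laplace transform, the right-hand side is completely monotone if and only if $v\ge0$ on $\R$. As $v$ is continuous, and decreasing on $(-\infty,0]$, this is the same as $v\ge0$ on $(0,\infty)$, that is, $u_\Id\ge0$ on the ray through $e$. Complete monotonicity is unaffected by rescaling $\lambda$, and \eqref{CM} is trivial for $\xi=0$. The proof is complete.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\subsection{The first Euler--Lagrange condition}
By \eqref{Pformula}, for $M\in\Mp$ the measure $\mu_M$ satisfies \eqref{EL1} if and only if $\nabla J(M)=0$. If $\widehat W\ge0$, we can write
\begin{equation}\label{JF}
J(M)=4c_*\int e^{-M\xi\cdot\xi/4}\,d\widehat W+\tr M,\qquad\nabla J(M)=\Id-c_*\int\xi\otimes\xi\;e^{-M\xi\cdot\xi/4}\,d\widehat W,
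\end{equation}
with $c_*=(2\pi)^{-d}\gamma_s$. The first case of the next lemma is a variational version of the continuity argument in \cite[Section~3.1]{FMMRSV}.

\begin{lemma}\label{lem:crit}
Let $\widehat W\ge c|\xi|^{s-d}$. Assume either that $s\ge d-3$, or that $s\ge d-4$, $\R^d=\C^{d/2}$ and $W(ix)=W(x)$. Then $J$ has exactly one critical point in $\Mp$.
\end{lemma}

\begin{proof}
By \eqref{JF}, $J$ is strictly convex on $\Mp$, which gives uniqueness. The same formula extends $J$ to a convex, lower semicontinuous and coercive function from $\Mc$ to $[0,+\infty]$. Let $M$ be a minimiser of the extension. In the complex case $J$ is invariant under conjugation by $i$, so by convexity we may assume that $M$ commutes with $i$.

Suppose that $k:=\dim\ker M>0$. In the complex case $k\ge2$, so in both cases $k+s+2-d\ge0$. Let $\pi_0$ be the orthogonal projection onto $\ker M$. Minimality and monotone convergence give
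$$
0\le\lim_{t\to0^+}\frac{J(M+t\pi_0)-J(M)}t=k-c_*\int|\pi_0\xi|^2e^{-M\xi\cdot\xi/4}\,d\widehat W(\xi).
$$
The region $|\xi-\pi_0\xi|\le1\le|\pi_0\xi|$ contributes at least $c\int_1^\infty r^{k+s+1-d}\,dr=+\infty$ to the integral. This is a contradiction, so $M\in\Mp$.
\end{proof}

\subsection{The second Euler--Lagrange condition}

\begin{proof}[Proof of Theorem~\ref{th:crit}]
We first note that \eqref{CM}, for a single $M$, implies $\widehat W\ge0$. Indeed, it gives $\widehat{Wg_M}\ge0$. Hence $W(x)g_M(\ep x)=\ep^s(Wg_M)(\ep x)$ has non-negative Fourier transform, and we may let $\ep\to0$.

(i) By Proposition~\ref{prop:laplace}, $P_{\mu_M}$ is continuous, and \eqref{EL1}--\eqref{EL2} hold if and only if $\nabla J(M)=0$ and \eqref{CM} holds. By Proposition~\ref{prop:EL} these conditions are necessary for minimality. They are also sufficient, because they imply $\widehat W\ge0$.

(ii) This follows from (i), Lemma~\ref{lem:crit} and Proposition~\ref{prop:EL}.

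(iii) Let $\ep>0$. Since $J(M)\ge\tr M$, the function $J(M)-\ep\log\det M$ attains its minimum at some $M_\ep\in\Mp$, where $\nabla J(M_\ep)=\ep M_\ep^{-1}$. By Proposition~\ref{prop:laplace} there is a constant $C_\ep$ such that
$$
P_{\mu_{M_\ep}}\ge C_\ep\ \text{ in }\R^d,\qquad P_{\mu_{M_\ep}}\le C_\ep+\frac\ep2\ \text{ in }E_{M_\ep}.
$$
By \eqref{convex}, $I(\mu_{M_\ep})\le\min I+\ep$. The second moment of $\mu_M$ is a fixed multiple of $\tr M$, so the matrices $M_\ep$ stay bounded as $\ep\to0$. If $M\in\Mc$ is a limit point, then $\mu_M$ is a minimiser by lower semicontinuity.
\end{proof}

\begin{remark}\label{rem:five}
If $\widehat W\ge0$ and $s\le5$, then \eqref{CM} holds for every $M$, which recovers the result of \cite{FMMRSV}. To see this we may take $M=\Id$. By homogeneity,
$$
\lambda^{-2}\,\widehat{Wg_\Id}(2\sqrt\lambda\,\xi)=c\,\lambda^{\frac s2-2}\int e^{-\lambda|\xi-\zeta|^2}\,d\widehat W(\zeta),
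$$
and this is completely monotone for $s\le4$. For $4<s\le5$ we use (F3), with $t=\xi\cdot\omega$, to rewrite it as
$$
c\,\lambda^{\frac{s-5}2}\int_{\Sd}e^{-\lambda(|\xi|^2-t^2)}\Big[\sqrt\lambda\int_0^\infty e^{-\lambda z^2}\big(|t+z|^{s-1}+|t-z|^{s-1}\big)dz\Big]d\eta(\omega).
$$
The sum in round brackets is non-decreasing in $z\geq0$. So the square bracket is a non-negative superposition of the functions $\lambda\mapsto\int_{r\sqrt\lambda}^\infty e^{-z^2}dz$, $r\ge0$, which are completely monotone.
\end{remark}

\begin{remark}
Condition \eqref{CM} also holds, for all $s$ and $M$, if $\Psi$ is the restriction of a quadratic form and $\widehat W\ge0$. This class contains the kernels of \cite{CMMRSV}. Indeed, in this case $\widehat W=q(\xi)|\xi|^{s-d-2}$ with a quadratic form $q\ge0$, so $\widehat W$ is a non-negative superposition of the functions $q(\xi)e^{-t|\xi|^2}$. Completing the square, we find that the convolution of such a function with $\widehat{g_M}$, evaluated at $\sqrt\lambda\,\xi$, is $(a_0+a_1\lambda)e^{-b\lambda}$ with $a_0,a_1,b\ge0$. After division by $\lambda^2$ this is completely monotone.
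\end{remark}

\subsection{The case of a norm}

\begin{proof}[Proof of Theorem~\ref{th:norm}]
We use the notation of Section~\ref{sec:norms}. We first show that \eqref{CM} holds for every $M\in\Mp$ whenever $s\ge d-\kappa-2$.

If $d\le\kappa+2$, then by Lemma~\ref{lem:pos} every root $W^{1/j}=\|x\|^{-s/j}$ has non-negative Fourier transform, and Lemma~\ref{lem:root} applies. If $d>k=\kappa+2$, set $t:=s-d+k\in[0,k)$. By Lemma~\ref{lem:planes},
$$
\widehat{Wg_M}(\sqrt\lambda\,\xi)=\int_{\mathcal G}\Big(\int_F\|x\|^{-t}g_M(x)e^{-i\sqrt\lambda\,\xi\cdot x}\,d\mathcal H^k(x)\Big)d\nu(F).
$$
On $F$ the function $g_M$ is a centred Gaussian, and $\|\cdot\|$ is a norm over $\K$. If $t=0$, the inner integral is clearly completely monotone in $\lambda$. If $t>0$, it is so by Lemmas~\ref{lem:pos} and~\ref{lem:root}, applied in the $k$-dimensional space $F$ as above. Integrating in $F$ and multiplying by $\lambda^{-2}$ gives \eqref{CM}.

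(i) By Lemmas~\ref{lem:pos} and~\ref{lem:crit}, $J$ has a critical point $M\in\Mp$. The measure $\mu_M$ is a minimiser by Theorem~\ref{th:crit}(i), and it is the only one by Proposition~\ref{prop:EL}.

(ii) Theorem~\ref{th:crit}(iii) provides a minimiser $\mu_M$ with $M\in\Mc$, and \eqref{CM} gives $\widehat W\ge0$. Since $s=d-3>0$, we have $s\ge\frac d2-1$. Thus $\widehat W\in L^1_{\rm loc}$ by (F2), and the minimiser is unique.

Now write $x=(x',x_d)$ and take $\|x\|=\max\{|x'|,\ep|x_d|\}$, with $(d-1)\ep^2<1$. If $|\omega_d|>\ep|\omega'|$, the hyperplanes orthogonal to $\omega$ and close to the origin miss the two bases of the cylinder $K$. Hence $A_\omega$ is constant near $0$ for small $\delta$, locally uniformly in such $\omega$. By the fourth line of \eqref{sections}, $\widehat W$ is supported in $\{|\xi_d|\le\ep|\xi'|\}$. If $\nabla J(M)=0$ for some $M\in\Mp$, comparing the diagonal entries in \eqref{JF} would give $1\le(d-1)\ep^2$. So $J$ has no critical point, and by Theorem~\ref{th:crit}(i) the matrix of the minimiser is singular.

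(iii) For $\ep\in(0,1)$ take $\|x\|=\max\{|x|,|x'|/(1-\ep)\}$, and call the energy $I_\ep$. Near the hyperplane $\{x_d=0\}$ the unit ball coincides with a cylinder. Hence $A_\omega''(0)=0$ for $\omega$ in a neighbourhood of $e_d$ and all small $\delta$. We also have $A_\omega\le A_\omega(0)$, $A_\omega(0)\ge c$, and $A_\omega(z)=0$ for $|z|\ge2$. By the last line of \eqref{sections}, $\widehat{W_\delta}\le-c$ near $e_d$, uniformly in $\delta$. Thus $\widehat W$ is not non-negative, and by Theorem~\ref{th:crit}(i) no $\mu_M$ with $M\in\Mp$ minimises $I_\ep$.

Suppose that, along a sequence $\ep\to0$, the energy $I_\ep$ has a minimiser $\mu_{M_\ep}$ with $M_\ep$ singular. The isotropic energy $I_0$ satisfies $(1-\ep)^sI_0\le I_\ep\le I_0$, so $(\mu_{M_\ep})$ is a minimising sequence for $I_0$. A subsequence of $(M_\ep)$ then converges to a singular matrix $M$, and $\mu_M$ minimises $I_0$. This is impossible, since the unique minimiser of $I_0$ is a dilate of \eqref{baren}. Therefore every small $\ep$ gives the required norm.
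\end{proof}

\section{Weak anisotropy and the loss of dimension}\label{sec:weak}

In this section we prove Theorem~\ref{th:weak}. By (F1) we may assume that $\widehat W\ge c|\xi|^{s-d}$. By Proposition~\ref{prop:EL} the minimiser is then unique, and it suffices to find a measure of the stated form that satisfies \eqref{EL1}--\eqref{EL2}.

\subsection{The case $s\ge d-4$}
We let the exponent vary, and consider pairs $(s',\Psi)$ close to $(s,1)$ in $\R\times C^N$. By (F1) the kernel $W^{1/d}$ has positive Fourier transform. So \eqref{CM} holds for all $M$, by Lemma~\ref{lem:root}.

For the pair $(s,1)$ the function $J$ is strictly convex and rotation invariant. It therefore has a strict minimum at a positive multiple of $\Id$. Fix a small closed ball $\mathcal B\subset\Mp$ around this point. Since $J$ depends continuously on $(s',\Psi)$, uniformly on $\mathcal B$, it has a critical point $M_{s'}\in\mathcal B$ for all nearby pairs. If $s'>d-4$, Proposition~\ref{prop:laplace} shows that $\mu_{M_{s'}}$, formed with the exponent $s'$, satisfies \eqref{EL1}--\eqref{EL2}. Taking $s'=s$ proves (i).

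If $s=d-4$, let $s'\downarrow s$ along a sequence for which $M_{s'}\to M\in\mathcal B$. Then $\beta\downarrow-1$, so the measures \eqref{baren} converge narrowly to $\sigma$. They are radial and uniformly bounded on $B_{1/2}(0)$, and hence satisfy the growth condition of Remark~\ref{rem:cont}. The potentials thus converge locally uniformly. It follows that the push-forward of $\sigma$ under $M^{1/2}$ satisfies \eqref{EL1}--\eqref{EL2}, which proves (ii).

\subsection{The case $s<d-4$}
We use the notation of Section~\ref{sec:sphere}, with $a:=d-2-s>2$ and a fixed $\alpha\in(0,1)$. Write $k(r,r'):=|r\theta-r'\theta'|^{-s}$ and $\varrho:=|\theta-\theta'|$. From $|r\theta-r'\theta'|^2=(r-r')^2+rr'\varrho^2$ we obtain, at $r'=r$,
\begin{equation}\label{kder}
k=(r\varrho)^{-s},\qquad\partial_rk=\partial_{r'}k=-\frac s{2r}\,k,\qquad\partial_r\partial_{r'}k=\frac{s^2}{4r^2}\,k+s(r\varrho)^{-s-2}.
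\end{equation}

\smallskip\noindent\emph{Step 1: the isotropic solution.} We need a non-degenerate form of the result of \cite{FM}. Define $r_0$ by $r_0^{s+2}=\frac s2S_s1$, and let
$$
P_0(x)=p(|x|):=\int_{\Sd}|x-r_0\theta|^{-s}\,d\sigma(\theta)+\frac12|x|^2 .
$$
Then $P_0\in C^2(\R^d)$ by Remark~\ref{rem:cont}, and $p'(r_0)=0$ by \eqref{kder}. Since $s<d-4$, the distribution
$$
\Delta^2|x|^{-s}=s(s+2)(d-2-s)(d-4-s)|x|^{-s-4}
$$
is a positive, locally integrable function. Hence the radial function $\Delta P_0$ is strictly increasing in $|x|$. Now $d\,p'(r)/r$ is the mean of $\Delta P_0$ over $B_r(0)$, so it has positive derivative for $r>0$. We conclude that
\begin{equation}\label{nondeg}
p''(r_0)>0,\qquad p(r)>p(r_0)\quad\text{for }r\ne r_0 .
\end{equation}

\smallskip\noindent\emph{Step 2: the equations.} Let $h\in\CZ^{a+\alpha}$ be close to $r_0$, and let $\rho\in1+\CZ_0^\alpha$ be close to $1$. Set $X(\theta):=h(\theta)\theta$, and let $\mu\in\mathcal P(\R^d)$ be the push-forward of $\rho\,\sigma$ under $X$. We apply Remark~\ref{rem:cont} to $W$ and its derivatives of order at most two, which is possible since $s+2<d-1$. It shows that $P_\mu\in C^2(\R^d)$ and that
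\begin{equation}\label{C2}
P_\mu\to P_0\ \text{ in }C^2_{\rm loc}(\R^d)\quad\text{as }(\Psi,h,\rho)\to(1,r_0,1).
\end{equation}

We look for $h$ and $\rho$ such that $P_\mu\circ X$ is constant and $(\partial_rP_\mu)\circ X=0$. The function $P_\mu\circ X$ is in general no smoother than $X$, which is one derivative less than is needed to recover $\rho$ in $\CZ^\alpha$. We therefore work with the force
$$
\mathbf f:=(\nabla P_\mu)\circ X=T[\nabla W,X,\rho]+X .
$$
We split it as $\mathbf f=(\mathbf f\cdot\theta)\theta+\mathbf f^{\rm tan}$ and define
$$
\Phi(\Psi,h,\rho):=\Big(\mathbf f\cdot\theta,\ \Delta_S^{-1}\operatorname{div}_S(h\,\mathbf f^{\rm tan})\Big)\in\CZ^{a+\alpha}\times\CZ_0^{a+1+\alpha}.
$$
The subscript $S$ refers to operators on $\Sd$. The kernel $\nabla W$ has degree $-s-1=a-n$, so Lemma~\ref{lem:T} shows that $\Phi$ is of class $C^1$ when $\Psi$ varies in $C^N$ with $N$ large. By Step~1, $\mathbf f=0$ at $(1,r_0,1)$. Finally,
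$$
\nabla_S(P_\mu\circ X)=(\mathbf f\cdot\theta)\nabla_Sh+h\,\mathbf f^{\rm tan}.
$$
So if $\Phi=0$, then $(\partial_rP_\mu)\circ X=0$, and $P_\mu\circ X$ is harmonic on $\Sd$, hence constant.

\smallskip\noindent\emph{Step 3: the linearisation.} Let $\mathcal L$ be the differential of $\Phi$ with respect to $(h,\rho)$ at $(1,r_0,1)$. For a variation $(\dot h,\dot\rho)\in\CZ^{a+\alpha}\times\CZ^\alpha_0$ define $u\in C^1(\R^d)$ by
$$
u(x):=\int_{\Sd}\big(\dot\rho(\theta')+\dot h(\theta')\,\partial_{r'}\big)|x-r'\theta'|^{-s}\Big|_{r'=r_0}d\sigma(\theta').
$$
The variation of the force is $\nabla u(r_0\theta)+p''(r_0)\dot h(\theta)\theta$. By \eqref{kder}, on the sphere $r=r_0$ we have
$$
u=r_0^{-s}S_s\Big(\dot\rho-\frac s{2r_0}\dot h\Big),\qquad\partial_ru=-\frac s{2r_0}u+s\,r_0^{-s-2}S_{s+2}\dot h .
$$
Writing $u$ also for the function $\theta\mapsto u(r_0\theta)$, we get
\begin{equation}\label{lin}
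\mathcal L(\dot h,\dot\rho)=\Big(\mathcal A\dot h-\frac s{2r_0}u,\ u-\int u\,d\sigma\Big),\qquad\mathcal A:=p''(r_0)+s\,r_0^{-s-2}S_{s+2}.
\end{equation}
The operator $S_{s+2}$ is compact on $\CZ^{a+\alpha}$ and has positive eigenvalues. By \eqref{nondeg}, $\mathcal A$ is therefore invertible on $\CZ^{a+\alpha}$. Also, $S_s:\CZ^\alpha\to\CZ^{a+1+\alpha}$ is an isomorphism, because $n-s=a+1$.

The operator $\mathcal L$ respects the splitting into constants and functions with zero mean. On the latter, \eqref{lin} is solved successively for $u$, $\dot h$ and $\dot\rho$, with bounds in the stated spaces. For constant $\dot h$ and $\dot\rho=0$, the first component of \eqref{lin} is a positive multiple of $\dot h$ and the second vanishes. Thus $\mathcal L$ is an isomorphism.

By the Implicit Function Theorem, for $\Psi$ close to $1$ in $C^N$ the equation $\Phi(\Psi,h,\rho)=0$ has a unique solution in a small ball around $(r_0,1)$. This solution is a $C^1$ function of $\Psi$.

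\smallskip\noindent\emph{Step 4: conclusion.} By Step~2, the corresponding measure $\mu$ satisfies $P_\mu=C$ on $X(\Sd)$ for some constant $C$. By \eqref{nondeg} we can fix $\delta>0$ such that $p''>0$ on $[r_0-\delta,r_0+\delta]$. Let $\Psi$ be close enough to $1$. By \eqref{C2}, for each $\theta$ the function $r\mapsto P_\mu(r\theta)$ is convex on this interval, and it has the critical point $h(\theta)$ there. So $P_\mu\ge C$ in the annulus $\big||x|-r_0\big|\le\delta$. Outside the annulus $P_\mu>C$. This follows from \eqref{nondeg} and \eqref{C2} on a large ball, since $C\to p(r_0)$, and from $P_\mu\ge\frac12|x|^2$ outside that ball.

Thus \eqref{EL1}--\eqref{EL2} hold, and $\mu$ is the minimiser. Since $h$ is close to $r_0$ in $C^2$, the hypersurface $X(\Sd)$ is convex with positive curvature. Since $\rho$ is close to $1$ in $\CZ^\alpha$, the density is H\"older continuous and strictly positive.

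Finally, let $\Psi\in C^\infty$. By Lemma~\ref{lem:T} the map $(R,h,\rho)\mapsto\Phi(\Psi\circ R,h,\rho)$, where $R\in SO(d)$, is of class $C^\infty$. Hence the solution associated with $\Psi\circ R$ depends smoothly on $R$. By uniqueness this solution is $(h\circ R,\rho\circ R)$. Evaluating at a fixed point of the sphere shows that $h,\rho\in C^\infty$. This completes the proof of Theorem~\ref{th:weak}.\qed

\begin{remark}\label{rem:notell}
Formula \eqref{lin} also gives the shape to first order. Let $\Psi=1+\ep\psi$, where $\psi(\theta)=y(\theta_d)$ is the zonal harmonic of degree four with $y'(t)=(d+4)t^3-3t$. Let $w$ be the potential of the uniform probability measure on $\{|x|=r_0\}$ for the kernel $|x|^{-s}\psi(x/|x|)$. On this sphere $w$ and $\partial_rw$ are multiples of $\psi$, by rotation invariance. Differentiating $\Phi=0$ at $\ep=0$ gives $u=-w$ and
$$
\mathcal A\dot h=-\Big(\partial_rw+\frac s{2r_0}w\Big).
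$$
At the pole $e_d$, in terms of $t=|e_d-\theta'|/2$, the expression in brackets is a positive multiple of
$$
\int_0^1t^{d-3-s}(1-t^2)^{\frac{d-1}2}y'(t)\,dt=\frac{(d+1)(d-4-s)}{2d-s}\int_0^1t^{d-2-s}(1-t^2)^{\frac{d-1}2}dt>0 .
$$
So $\dot h$ is a nonzero multiple of $\psi$, and $h^{-2}$ is not the restriction of a quadratic form for small $\ep\neq0$. The support is symmetric about the origin by uniqueness, and therefore it is not an ellipsoid.
\end{remark}

\end{document}
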